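\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\phi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generic blow-up for the Boussinesq equation]
{Generic blow-up solutions of the ``bad'' Boussinesq equation are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe how a generic Schwartz class solution of the ``bad'' Boussinesq equation on $\R\times[0,T)$ behaves as $t\to T$. For a dense $G_\delta$ set of solutions,
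\begin{itemize}
\item[(i)] every smooth function is a blow-up profile of $u$ at every point, that is, a limit of $\epsilon_n^2u(x_n+\epsilon_n\,\cdot\,,t_n)$, and the profile of the velocity can be prescribed independently;
\item[(ii)] every locally integrable function is a weak limit of $u(\cdot,t_n)$ for some $t_n\to T$;
\item[(iii)] for every $x$, $|u(x,t)|$ exceeds a rate given in advance along a sequence of times.
\end{itemize}
We also show that every nonempty closed subset of $\R$ is the blow-up set of a Schwartz class solution. These results answer two questions of Charlier. The main step is an approximation theorem: solutions made only of growing modes from a single frequency band have time slices that are dense among all smooth data.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ``bad'' Boussinesq equation
\begin{equation}\label{bq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx},
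\end{equation}
which goes back to Boussinesq's work on long waves in a channel \cite{B}. Its linearization amplifies a Fourier mode of frequency $\xi>1$ at the rate $\xi\sqrt{\xi^2-1}$, so the initial value problem is ill-posed. The equation is nevertheless integrable \cite{H,Z}. As in \cite{CL}, we write it as the system
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=(u+u^2+u_{xx})_x,
\end{equation}
which is equivalent to \eqref{bq} for data with $\int u_t(x,0)\,dx=0$. At small scales the term $u_{xx}$ in \eqref{bq} is negligible. What remains is
\begin{equation}\label{si}
w_{tt}=(w^2)_{xx}+w_{xxxx},
\end{equation}
an equation invariant under $w\mapsto\epsilon^2w(\epsilon x,\epsilon^2t)$.

\begin{definition}
Let $\mathcal S$ be the Schwartz space. We denote by $\X_T$ the set of real solutions $(u,v)\in C([0,T);\mathcal S^2)$ of \eqref{sys}, with the topology of convergence in $C([0,t_1];\mathcal S^2)$ for every $t_1<T$. It is a closed subset of a Fr\'echet space, hence completely metrizable.
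\end{definition}

Early blow-up results for \eqref{bq} concern bounded intervals and give no description of the singularity \cite{KL,LS}. Deift, Tomei and Trubowitz \cite{DTT} developed inverse scattering for \eqref{si}. Charlier and Lenells \cite{CL,CL2} did so for \eqref{bq}, and expressed the lifespan $T$ through the decay of a reflection coefficient. Charlier \cite{C} then studied the limit $t\to T$ for special, small scattering data. He obtained solutions that blow up at a single point, at the rate $(T-t)^{-\delta}$ for any $\delta\in(0,1)$, as well as wave-breaking solutions. Two of the problems listed in \cite[Section 2]{C} are the following. What happens as $t\to T$ for generic data? Can a solution be unbounded near more than one point?

We answer both, with ``generic'' understood in the sense of Baire. A generic solution has no blow-up rate and no preferred profile. It blows up at every point, and at every point it passes through all smooth profiles (Theorem \ref{thm:generic}). Moreover, every nonempty closed set is a blow-up set (Theorem \ref{thm:sets}). No smallness or spectral assumption is made, so solitons and radiation of any size are allowed.

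Objects that approximate everything in a given class go back to Birkhoff's universal entire functions \cite{Bi}. For parabolic equations, solutions that are universal as $t\to\infty$ were found in \cite{VZ,CDW}; there the complexity comes from the initial data near spatial infinity. Blow-up sets have been prescribed for semilinear heat and wave equations in \cite{Me,CMZ}.

Our tools have well-known sources. Dressing by Fredholm determinants is treated in \cite{PS}, and continuous binary Darboux transformations are used for KdV in \cite{Ry}. The link with Riemann--Hilbert (RH) problems is from \cite{IIKS}, and our parametrix follows \cite{DZ}. Our positivity argument is a relative of the vanishing lemmas of \cite{DTT,CL}. The approximation theorem may be compared with the description of limits of KdV multi-solitons in \cite{Ma}.

\section{Main results}

We give $C^\infty(\R)$, the space of real smooth functions, the topology of locally uniform convergence of all derivatives. The \emph{blow-up set} of $(u,v)\in\X_T$ is the set of $x_0\in\R$ such that $u$ is unbounded in every neighborhood of $(x_0,T)$. A pair $(f,g)\in C^\infty(\R)^2$ is a \emph{blow-up profile at $x_0$} if there are $x_n\to x_0$, $t_n\to T$ and $\epsilon_n\to0^+$ such that
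\begin{equation}\label{profile}
\epsilon_n^2\,u(x_n+\epsilon_n\,\cdot\,,t_n)\to f,\qquad
\epsilon_n^3\,v(x_n+\epsilon_n\,\cdot\,,t_n)\to g\qquad\text{in }C^\infty(\R).
\end{equation}
This is the scaling of \eqref{si}, in which the nonlinear term is as strong as the linear ones.

\begin{theorem}\label{thm:generic}
Let $0<T<\infty$ and let $\Lambda:[0,T)\to[1,\infty)$ be continuous. There is a dense $G_\delta$ subset of $\X_T$ all of whose elements $(u,v)$ have the following properties.
\begin{enumerate}[\upshape(i)]
\item For every $x_0\in\R$, every $(f,g)\in C^\infty(\R)^2$ is a blow-up profile at $x_0$.
\item For every $\Phi\in C(\R;\R)$ there are $t_n\to T$ such that $u(\cdot,t_n)\to\Phi''$ in the sense of distributions.
\item For every $x\in\R$, $\limsup_{t\to T}|u(x,t)|/\Lambda(t)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The space $\X_T$ contains every solution from \cite{CL,CL2} with lifespan at least $T$. The theorem shows that no open condition satisfied by such a solution can exclude (i)--(iii).
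\end{remark}

Taking $\Lambda(t)=e^{1/(T-t)}$ gives the following consequence.

\begin{corollary}
The initial data of any element of $\X_T$ is a limit in $\mathcal S^2$ of data whose solutions blow up at time $T$ at every point. The elements of $\X_T$ that satisfy $|u(x_0,t)|\le C(T-t)^{-\delta}$ for some $x_0$, $C$ and $\delta$ form a meagre set.
\end{corollary}

Our second result shows that the same behavior can be confined to any closed set. The unperturbed solution in it may be taken to be zero.

\begin{theorem}\label{thm:sets}
Let $K\subset\R$ be closed and nonempty, and let $0<T<T'$. Every element of $\X_{T'}$ is a limit in $\X_T$ of solutions $(u,v)$ such that
\begin{enumerate}[\upshape(i)]
\item $(u,v)$ extends smoothly to $(\R\setminus K)\times[0,T]$;
\item for every $x_0\in K$, every $(f,g)\in C^\infty(\R)^2$ is a blow-up profile at $x_0$, with $\epsilon_n=\sqrt{T-t_n}$.
\end{enumerate}
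In particular, the blow-up set of $(u,v)$ is exactly $K$.
\end{theorem}

\subsection*{Conclusion and open problems}
Special scattering data are thus needed to obtain definite asymptotics such as those of \cite{C}. Three questions remain.
\begin{enumerate}
\item Does Theorem \ref{thm:generic} also hold almost surely for natural random scattering data?
\item Can the weak convergence in Theorem \ref{thm:generic}(ii) be made locally uniform when $\Phi$ is smooth?
\item Is every local solution of \eqref{si} a blow-up limit in both variables $x$ and $t$?
\end{enumerate}

\subsection*{Outline}
Section \ref{sec:det} introduces the determinants we use and states the approximation theorem, Theorem \ref{thm:approx}. In Section \ref{sec:dress} we add a band of growing modes to an arbitrary element of $\X_T$ without leaving $\X_T$. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}. Theorems \ref{thm:generic} and \ref{thm:sets} follow in Sections \ref{sec:generic} and \ref{sec:sets}.

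\section{Fredholm determinants}\label{sec:det}

\subsection{Background}
For real $a,b$ let $L=\partial_x^3+a\partial_x+\frac12a_x+ib$. With $a=\frac u2+\frac14$ and $b=-\frac{v}{4\sqrt3}$, system \eqref{sys} is the compatibility condition of Zakharov's Lax pair
\begin{equation}\label{lax}
L\psi=\lambda\psi,\qquad \psi_t=i\sqrt3\,(\psi_{xx}+\tfrac23a\psi).
\end{equation}
The transpose of $L$ is $L^T=-\bar L$. We call $\phi$ an \emph{adjoint solution at $\mu$} if $\bar\phi$ solves \eqref{lax} with $\lambda=-\bar\mu$; then $L^T\phi=\mu\phi$. Put
\[
\bpsi=(\psi,\psi_x,\psi_{xx})^T,\qquad \bphi=(\phi_{xx}+a\phi,\,-\phi_x,\,\phi),\qquad \{\psi,\phi\}=\bphi\bpsi .
\]
Direct computation gives
\begin{equation}\label{conc}
\partial_x\{\psi,\phi\}=(\lambda-\mu)\psi\phi,\qquad
\partial_t\{\psi,\phi\}=i\sqrt3\,(\lambda-\mu)(\psi_x\phi-\psi\phi_x).
\end{equation}
If $\psi_1,\psi_2,\psi_3$ solve \eqref{lax}, then $W(\psi_1,\psi_2)=\psi_1\psi_{2,x}-\psi_{1,x}\psi_2$ is an adjoint solution at $\lambda$, and $\{\psi_3,W(\psi_1,\psi_2)\}=\det(\bpsi_1,\bpsi_2,\bpsi_3)$.

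\begin{lemma}[Binary Darboux transformation, \cite{MS}]\label{lem:darboux}
Let $(u,v)$ solve \eqref{sys}. For $1\le j\le n$, let $\psi_j$ be a solution of \eqref{lax} and $\phi_j$ an adjoint solution, both at $\lambda_j$. Suppose that the matrix $\mathcal G$ satisfies
\begin{gather*}
\partial_x\mathcal G_{jl}=\psi_j\phi_l,\qquad
\partial_t\mathcal G_{jl}=i\sqrt3(\psi_{j,x}\phi_l-\psi_j\phi_{l,x}),\\
(\lambda_j-\lambda_l)\mathcal G_{jl}=\{\psi_j,\phi_l\}.
\end{gather*}
Then, with $\tau=\det\mathcal G$, the pair
\begin{equation}\label{new}
\tilde u=u+6\,\partial_x^2\log\tau,\qquad \tilde v=v+6\,\partial_x\partial_t\log\tau
\end{equation}
solves \eqref{sys} wherever $\tau\ne0$.
\end{lemma}

This is the classical transformation for the KP equation, applied to $\psi_je^{\lambda_js}$, $\phi_le^{-\lambda_ls}$ and $\mathcal G_{jl}e^{(\lambda_j-\lambda_l)s}$. The determinant does not depend on the third time $s$, so the reduction to \eqref{sys} is preserved.

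For a bounded kernel $H$ and a finite complex measure $\nu$ on a set $X$, let
\[
\det(I+H\nu)=\sum_{n\ge0}\frac1{n!}\int_{X^n}\det[H(\alpha_j,\alpha_l)]_{j,l=1}^n\,d\nu(\alpha_1)\cdots d\nu(\alpha_n).
\]
By Hadamard's inequality the $n$-th term is at most $n^{n/2}(\sup|H|\,|\nu|(X))^n/n!$. We use this bound throughout to differentiate such series and pass to limits term by term. The determinant vanishes if and only if $F+\int H(\cdot,\beta)F(\beta)\,d\nu(\beta)=0$ has a nonzero bounded solution.

\subsection{The approximation theorem}
Let
\[
\omega=e^{2\pi i/3},\qquad \U=\{k\neq0:|\arg k|<\tfrac\pi6\},\qquad \theta(z)=zx+i\sqrt3\,(z^2+\tfrac16)t .
\]
For $k\in\U$, we call $(p,q)=(\omega k,\omega^2k)$ a \emph{growing pair} and $(p,q)=(\omega^2k,\omega k)$ a \emph{decaying pair}. For a growing pair, $\theta(p)-\theta(q)=i\sqrt3kx+3k^2t$. The \emph{mirror image} of $(p,q)$ is $(-\bar q,-\bar p)$. Given a complex measure $\nu$ on a set $X$ of pairs, we place the measure $\bar\nu$ on the mirror image of $X$, call the union $\hat X$, and define
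\begin{equation}\label{model}
\tau[\nu](x,t)=\sum_{n\ge0}\frac1{n!}\int_{\hat X^n}\det\Big[\frac1{p_j-q_l}\Big]_{j,l=1}^n\prod_{j=1}^ne^{\theta(p_j)-\theta(q_j)}\,d\nu(p_j,q_j).
\end{equation}
If $\nu$ has finite support, Lemma \ref{lem:darboux} with $a=b=0$ shows that $6\partial_x^2\log\tau[\nu]$ solves \eqref{si}; it is a multi-breather. For a complex-valued $c\in C_c^\infty((1,2))$, we write $\tau_c$ for the determinant of the measure $c(k)\,dk$ on growing pairs.

\begin{theorem}\label{thm:approx}
Let $f,g\in C^\infty(\R)$, $R\in\mathbb N$ and $\varepsilon>0$. There exists $c\in C_c^\infty((1,2))$ such that, at $t=0$, $\tau_c$ has no zero in $[-R,R]$ and
\[
\|6\,\partial_x^2\log\tau_c-f\|_{C^R([-R,R])}+\|6\,\partial_x\partial_t\log\tau_c-g\|_{C^R([-R,R])}<\varepsilon .
\]
\end{theorem}

\subsection{Heuristic discussion}
A band of growing modes of frequency about $N$ that reaches size $N^2$ at time $t_0$ is exponentially small before $t_0$. It can therefore be added to any solution at almost no cost, and near time $t_0$ it dominates at the scale $1/N$. This is why only growing pairs are allowed in Theorem \ref{thm:approx}.

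At the linear level, growing modes satisfy $w_t=-w_{xx}$, which would force $g=-f'$. The nonlinearity removes this constraint. A single growing mode saturates and then decays, so a growing mode that has passed its peak is also a decaying mode. Section \ref{sec:swap} makes this exact.

\section{Analysis of the dressed solution}\label{sec:dress}

Throughout this section $(u,v)\in\X_T$ is fixed. Constants may depend on it and on a compact time interval in $[0,T)$, but never on the large parameters $k$ and $N$.

\subsection{Eigenfunctions}
For large $k>0$ put
\[
\lambda=k^3+\tfrac k4,\qquad \xi=\sqrt{3k^2+1},\qquad p=\tfrac{-k+i\xi}2,\qquad q=\tfrac{-k-i\xi}2 .
\]
Then $p,q,k$ are the roots of $z^3+z/4=\lambda$. Moreover $\theta(p)+\theta(q)+\theta(k)=0$ and
\[
\theta(p)-\theta(q)=i\xi x+\Omega t,\qquad \Omega=\sqrt3\,k\xi\ge3k^2 .
\]
Let $\psi^\pm$ be the solutions of \eqref{lax} with $e^{-\theta(p)}\psi^+\to1$ as $x\to+\infty$ and $e^{-\theta(k)}\psi^-\to1$ as $x\to-\infty$. Define
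\[
\psi_\lambda=\psi^+,\qquad \phi_\lambda=\frac{W(\psi^+,\psi^-)}{k-p},\qquad
\psi_{-\lambda}=\overline{\phi_\lambda},\qquad \phi_{-\lambda}=\overline{\psi_\lambda}.
\]
At $-\lambda$ we label the roots as $(p,q,k)(-\lambda)=(-\bar q,-\bar p,-k)$, and we let $\Omega$ be even in $\lambda$. For both signs, $\{\psi_\lambda,\phi_\lambda\}=0$. Let $V$ be the matrix with columns $(1,z,z^2)^T$, $z=p,q,k$, and let $\Theta=\diag(\theta(p),\theta(q),\theta(k))$.

\begin{lemma}\label{lem:jost}
\begin{enumerate}[\upshape(a)]
\item The derivatives $\partial_k^j\partial_x^l\partial_t^m$ of $e^{-\theta(p)}\psi_\lambda-1$ and of $e^{\theta(q)}\phi_\lambda-1$ are $O(|k|^{-1-j})$, locally uniformly in $(x,t)$.
\item There are smooth nilpotent matrices $\mathcal N^\pm(\lambda)$, independent of $(x,t)$ and zero outside the upper left $2\times2$ block, such that for all $l,m$ and $\pm x\ge0$,
\[
\big|\partial_x^l\big(\bpsi_\lambda\bphi_\lambda-Ve^{\Theta}\mathcal N^\pm e^{-\Theta}V^{-1}\big)\big|\le C|k|^Ce^{\Omega t}(1+|x|)^{-m}.
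\]
All derivatives of $\mathcal N^\pm$ have at most polynomial growth.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $\lambda>0$. Write $\bpsi^+=e^{\theta(p)}Vm^+$ and $\bpsi^-=e^{\theta(k)}Vm^-$, and let $Z=\diag(p,q,k)$. The first equation in \eqref{lax} becomes
\[
m^+=e_1-\int_x^\infty e^{(x-y)(Z-p)}Qm^+\,dy,\qquad
m^-=e_3+\int_{-\infty}^xe^{(x-y)(Z-k)}Qm^-\,dy,
\]
where $Q$ is $O(1/k)$ in $\mathcal S$. The exponentials are bounded, so the Neumann series converge. The function $\psi^+_t-i\sqrt3(\psi^+_{xx}+\frac23a\psi^+)$ is in the kernel of $L-\lambda$ and is $o(e^{-kx/2})$ at $+\infty$, so it vanishes. The same argument applies to $\psi^-$.

There are formal solutions $e^{\theta(z)}(1+\chi_1/z+\chi_2/z^2+\cdots)$ with $\partial_x\chi_j\in\mathcal S$ and with $\chi_j$ vanishing at the chosen end. The difference between $m^\pm$ and a long truncation solves the same Volterra equation, with a Schwartz forcing term that is smaller than any given power of $1/k$. Each derivative costs at most a fixed power of $k$. This gives (a).

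At either end, and up to rapidly decreasing errors, the integral equations show that $m^-$ is a constant multiple of $e_3$ and that $m^+=e^{\Theta-\theta(p)}\alpha^\pm$ with $\alpha^\pm_3=0$. These constants do not depend on $t$, by the second equation in \eqref{lax}. At $t=0$ the integral equations bound them, and their derivatives, polynomially. Taking the Wronskian, $\bphi_\lambda$ is asymptotic to $\beta^\pm e^{-\Theta}V^{-1}$ for a constant row $\beta^\pm$ with $\beta^\pm_3=0$. Since $\bphi_\lambda\bpsi_\lambda=0$, we have $\beta^\pm\alpha^\pm=0$. Take $\mathcal N^\pm=\alpha^\pm\beta^\pm$.
\end{proof}

\subsection{The dressed solution}
Let $\Sigma=\{k^3+k/4:N\le k\le2N\}$ and $\hat\Sigma=\Sigma\cup(-\Sigma)$. Fix $t_0\in(0,T)$. A family $\gamma=\gamma_N$ of smooth functions supported in $\hat\Sigma$ is \emph{admissible} if
\[
\gamma(-\lambda)=\overline{\gamma(\lambda)},\qquad |\partial_\lambda^j\gamma|\le C_jN^{C_j}e^{-\Omega t_0}\quad(j\geq0).
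\]
Define
\[
H(\lambda,\mu)=\frac{\{\psi_\lambda,\phi_\mu\}}{\lambda-\mu},\qquad \tau=\det(I+H\,\gamma\,d\lambda).
\]
The kernel is smooth on $\hat\Sigma^2$, because its numerator vanishes on the diagonal.

\begin{proposition}\label{prop:dress}
Let $\gamma$ be admissible. For large $N$, $\tau>0$ on $\R\times[0,T)$ and the pair $(\tilde u,\tilde v)$ in \eqref{new} belongs to $\X_T$. For each $t_1<t_0$, $(\tilde u,\tilde v)\to(u,v)$ in $C([0,t_1];\mathcal S^2)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: positivity.} We have $\overline{H(\lambda,\mu)}=H(-\mu,-\lambda)$, so $\tau$ is real. For $\lambda\in\Sigma$, $\psi_\lambda$ decays at $+\infty$ and $\phi_\lambda$ decays at $-\infty$. Hence \eqref{conc} gives
\[
H(\lambda,-\mu)=-\int_x^\infty\psi_\lambda\overline{\psi_\mu}\,dy,\qquad
H(-\lambda,\mu)=\int_{-\infty}^x\overline{\phi_\lambda}\phi_\mu\,dy,\qquad\lambda,\mu\in\Sigma .
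\]
Suppose that $F(\lambda)+\int H(\lambda,\mu)F(\mu)\gamma(\mu)\,d\mu=0$ on $\hat\Sigma$ at some $(x,t)$. For $\lambda\in\Sigma$ put $h_1=\gamma(\lambda)F(\lambda)$ and $h_2=\gamma(\lambda)\overline{F(-\lambda)}$. Multiply the equation at $\lambda$ by $h_2$, and the conjugate of the equation at $-\lambda$ by $h_1$. Integrate over $\Sigma$ and subtract. What remains is
\[
\int_{-\infty}^x\Big|\int_\Sigma h_1\phi_\lambda\,d\lambda\Big|^2dy+\int_x^\infty\Big|\int_\Sigma h_2\psi_\lambda\,d\lambda\Big|^2dy=0 .
\]
Applying powers of $L^T$ to the first inner integral gives $\int_\Sigma\lambda^nh_1\phi_\lambda(y)\,d\lambda=0$ for all $n\geq 0$ and $y\le x$. By the Weierstrass theorem, $h_1=0$. Likewise $h_2=0$, and then $F=0$. Thus $\tau\neq0$. The same holds with $s\gamma$ in place of $\gamma$ for $0\le s\le1$, so $\tau>0$.

\emph{Step 2: the equation.} Replace $\gamma\,d\lambda$ by a Riemann sum $\sum\gamma_j\delta_{\lambda_j}$ with $\gamma_j\neq0$. By \eqref{conc}, the matrix $\mathcal G_{jl}=\delta_{jl}/\gamma_j+H(\lambda_j,\lambda_l)$ satisfies the hypotheses of Lemma \ref{lem:darboux}. The determinants $\det\mathcal G\prod\gamma_j$ converge to $\tau$ locally uniformly with all derivatives. Hence $(\tilde u,\tilde v)$ is a smooth real solution of \eqref{sys}.

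\emph{Step 3: an RH problem.} Let the column $\mathbf F$ solve $\mathbf F_\lambda+\int H(\lambda,\mu)\mathbf F_\mu\gamma(\mu)\,d\mu=\bpsi_\lambda$, and put
\[
M(\lambda)=I-\int_{\hat\Sigma}\frac{\mathbf F_\mu\bphi_\mu\gamma(\mu)}{\lambda-\mu}\,d\mu=I+\frac{M_1}\lambda+O(\lambda^{-2}).
\]
On $\hat\Sigma$ we have $M_\pm\bpsi_\lambda=\mathbf F_\lambda$. Therefore $M_+=M_-(I+2\pi i\gamma\,\bpsi_\lambda\bphi_\lambda)$. By \eqref{conc}, $\partial_xH$ has rank one and $\partial_tH$ has rank two, which gives
\begin{equation}\label{M1}
\partial_x\log\tau=-(M_1)_{13},\qquad \partial_t\log\tau=-i\sqrt3\,\big((M_1)_{12}+(M_1)_{23}\big).
\end{equation}

\emph{Step 4: a parametrix.} Fix one of the half-lines $\pm x\ge0$, and let $\eta=\max_\Sigma e^{\Omega(t-t_0)}$. Call a quantity \emph{negligible} if each of its $x$-derivatives is
\[
O\big(N^C\eta(1+\eta)^C(1+|x|)^{-m}\big)\qquad\text{for every }m,
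\]
where $C$ may depend on $m$ and on the order of the derivative. By Lemma \ref{lem:jost}(b), the jump of $M$ differs by a negligible term from
\[
J_0=Ve^\Theta Ge^{-\Theta}V^{-1},\qquad G=I+2\pi i\gamma\,\mathcal N^\pm .
\]
The matrix $G$ is independent of $(x,t)$ and has determinant one. Since $t_0>0$, it is exponentially close to $I$. So for large $N$ we can write $G=G_-DG_+$, where $D$ is diagonal and $G_\pm$ are unipotent triangular, in either order. After conjugation by $e^\Theta$, the off-diagonal entries of $G_\pm$ carry opposite factors $e^{i\varphi(\lambda)}$, with $\varphi=\xi x$ or $\varphi=-\xi x$. On each band we choose the order for which $\varphi$ is nondecreasing in $G_+$ and nonincreasing in $G_-$.

Let $\delta(z)$ be the exponential of the Cauchy integral of $\log D_{11}$ over $p(\hat\Sigma)$ and of $\log D_{22}$ over $q(\hat\Sigma)$. Then $\Delta=\diag(\delta(p),\delta(q),\delta(k))$ satisfies $\Delta_+=\Delta_-D$. Moreover $V\Delta V^{-1}=\delta(\mathcal A)$, where $\mathcal A(\lambda)$ is the companion matrix of $z^3+z/4-\lambda$. This matrix is holomorphic off $\hat\Sigma$. It is also holomorphic and invertible at $\infty$, because $\mathcal A^{-1}$ is a nilpotent constant plus $O(1/\lambda)$.

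On each band put
\[
w_+=\Delta_+e^\Theta(G_+-I)e^{-\Theta}\Delta_+^{-1},\qquad
w_-=\Delta_-e^\Theta(G_-^{-1}-I)e^{-\Theta}\Delta_-^{-1}.
\]
Let $\mathcal C$ be the Cauchy transform on that band. The band lies in one of the discs $|\lambda\mp5N^3|<\frac92N^3$. Define $P=I+\mathcal Cw_+$ in the upper half of this disc and $P=I-\mathcal Cw_-$ in its lower half.

The only nonzero entry of $w_+$ has the form $he^{i\varphi}$, where $h$ is smooth, compactly supported, and $O(N^C\eta)$ with each derivative. Integration by parts gives
\[
\int he^{i\varphi+is\lambda}\,d\lambda=O\big(N^C\eta\,(1+|x|+s)^{-m}\big),\qquad s\ge0 .
\]
Hence $\mathcal C_-w_+$ is negligible on $\R$. So is $\mathcal C_+w_-$, for the same reason. A direct integration by parts shows that $\mathcal Cw_\pm$ is negligible on the circle. Thus, up to negligible terms, $P_\pm=I+w_\pm$ on the diameter and $P=I$ on the circle.

Let $M_0=VP\Delta V^{-1}$ in the two discs and $M_0=\delta(\mathcal A)$ outside. Then $M_{0,+}-M_{0,-}J_0$ is negligible on the diameters.

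\emph{Step 5: conclusion.} The function $E=MM_0^{-1}M_0(\infty)=I+E_1/\lambda+\cdots$ has jumps $I+\text{negligible}$ on two circles and their diameters. After rescaling by $N^3$, this contour does not depend on $N$. The jump is close to $I$ in two cases:
\begin{itemize}
\item $N$ is fixed, $t$ lies in a compact subset of $[0,T)$, and $|x|$ is large;
\item $t\le t_1$, $x$ is arbitrary, and $N$ is large, since then $\eta\le e^{-3N^2(t_0-t_1)}$.
\end{itemize}
In both cases $E$ is given by the Neumann series for small-norm RH problems (see e.g.\ \cite{DZ}), and $E_1$ is negligible. Outside the discs $M_0$ does not depend on $x$, so $\partial_xM_1=\partial_xE_1$. By \eqref{new} and \eqref{M1}, $\tilde u-u$ and $\tilde v-v$ are negligible. The first case shows that $(\tilde u,\tilde v)\in\X_T$, and the second gives the convergence.
\end{proof}

\subsection{Asymptotics near the time $t_0$}
Put $\hat H(\lambda,\mu)=e^{\theta(q(\mu))-\theta(p(\lambda))}H(\lambda,\mu)$, so that
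\begin{equation}\label{series}
\tau=\sum_{n\ge0}\frac1{n!}\int_{\hat\Sigma^n}\det[\hat H(\lambda_j,\lambda_l)]\prod_{j=1}^ne^{\theta(p(\lambda_j))-\theta(q(\lambda_j))}\gamma(\lambda_j)\,d\lambda_j .
\end{equation}
Locally uniformly in $(x,t)$, and with all derivatives in $x$, $t$, $\lambda/N^3$ and $\mu/N^3$, we have
\begin{equation}\label{Hhat}
N\hat H(\lambda,\mu)=\frac N{p(\lambda)-q(\mu)}+O(N^{-1}).
\end{equation}
Indeed, Lemma \ref{lem:jost}(a) gives this estimate after both sides are multiplied by $(\lambda-\mu)/N^3$. The resulting error vanishes on the diagonal and is $O(N^{-1})$ with all derivatives, so the factor can be divided out.

\begin{lemma}\label{lem:wide}
Let $x_0\in\R$ and $c\in C_c^\infty((1,2))$, and let $\gamma\,d\lambda=c(k/N)e^{-i\xi x_0-\Omega t_0}\,dk$ on $\Sigma$. Then $\gamma$ is admissible, and as $N\to\infty$,
\begin{enumerate}[\upshape(a)]
\item $\tau(x_0+y/N,t_0+s/N^2)\to\tau_c(y,s)$ locally uniformly with all derivatives;
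\item $\tau\to1$ with all derivatives, uniformly on compact subsets of $(\R\setminus\{x_0\})\times[0,t_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $k/N$ as the variable in \eqref{series}. Since $p/N-\omega k/N$ and $q/N-\omega^2k/N$ tend to zero, (a) follows from \eqref{Hhat}.

For (b), integrate by parts $m$ times in the first variable of each term with $n\ge1$. The phase $\xi(x-x_0)$ has derivative of order $N$. The factor $e^{\Omega(t-t_0)}$ has bounded derivatives because $t\le t_0$. Only one row and one column of the determinant depend on this variable. The $n$-th term is therefore $O(N^{-m}C^nn^{n/2}/n!)$, and each derivative in $x$ or $t$ costs a factor $O(nN^2)$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $A(x)=\int\hat A(\zeta)e^{i\zeta x}d\zeta$ with $\hat A\in C_c^\infty(\R)$, and let $\gamma\,d\lambda=2N\hat A(\xi-2N)e^{-\Omega t_0}\,d\xi$ on $\Sigma$. Then $\gamma$ is admissible. Locally uniformly in $(x,s)$,
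\[
\tau\Big(x,t_0+\frac s{4N^2}\Big)=1+2\im h+4|h|^2+O(N^{-1}),\qquad h=e^{s+2iNx}A(x),
\]
and the $l$-th $x$-derivative of the error is $O(N^{l-1})$.
\end{lemma}

\begin{proof}
On the support of $\gamma$ in $\Sigma$ we have $\xi=2N+O(1)$, $k=2N/\sqrt3+O(1)$ and $\Omega=4N^2+O(N)$. By \eqref{Hhat}, $2N\hat H$ is constant up to $O(N^{-1})$ on each of the four products of bands. Hence, up to the stated error, \eqref{series} equals
\[
\det\left[I+\begin{pmatrix}-i&-\sqrt3\\ \sqrt3&i\end{pmatrix}\begin{pmatrix}h&0\\0&\bar h\end{pmatrix}\right]=|1-ih|^2+3|h|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

In this section $t=0$, and $L$ has the coefficients $a=f/2$ and $b=-g/(4\sqrt3)$ near $[-R,R]$. We first extend $a,b$ to a suitable compactly supported pair. We then represent this pair exactly by a determinant \eqref{model} containing both growing and decaying pairs. Finally we remove the decaying pairs.

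\subsection{Choice of the extension}
On the solutions of $L\psi=0$, the Hermitian form $\{\psi,\bar\psi\}$ is independent of $x$ and has signature $(1,2)$. Its null lines form a $3$-sphere. A null solution that vanishes at $x$ also satisfies $\psi'(x)=0$. So the null lines that vanish somewhere lie on a smooth curve, and there is a null solution $e^\sigma$ without zeros. This means that
\begin{equation}\label{miura}
a=|\sigma'|^2-2\re(\sigma''+\sigma'^2),\qquad ib=-e^{-\sigma}(\partial_x^3+a\partial_x+\tfrac12a')e^\sigma ,
\end{equation}
which is the Miura map \cite{FG}. Conversely, \eqref{miura} defines real $a,b$ for any smooth complex $\sigma$, because $2\re(\bar\psi(\psi'''+a\psi'+\frac12a'\psi))=\{\psi,\bar\psi\}'$. We cut $\sigma$ off outside a neighborhood of $[-R,R]$. Then $a,b\in C_c^\infty(\R)$, and $L\psi=0$ has a solution equal to $1$ near both ends.

Let $\psi^\pm(z)$ be the solution of $L\psi=z^3\psi$ that equals $e^{zx}$ near $\pm\infty$. It is entire in $z$. For $k\in\bar\U\setminus\{0\}$ put $p_j=\omega^jk$, $j=0,1,2$, and define $s_j(k)$ and $t_{ij}(k)$ by
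\[
\psi^-(p_0)=\sum_js_j\psi^+(p_j),\qquad \psi^+(p_j)=\sum_it_{ij}\psi^-(p_i).
\]
Our choice of extension gives
\begin{equation}\label{zero}
s_j=\delta_{j0}+O(k),\qquad t_{ij}=\delta_{ij}+O(k)\qquad\text{as }k\to0 .
\end{equation}
To see this, let $y_0,y_1,y_2$ solve $Ly=0$ and equal $1,x,x^2$ near $-\infty$. Then $y_0=e^\sigma$. The quantities $\{y_j,\bar y_0\}$ and the Wronskian are constant. Hence, near $+\infty$, each $y_j$ is a monic polynomial of degree $j$. Since $\psi^-(z)=y_0+zy_1+\frac12z^2y_2+O(z^3)$, we get $\partial_x^j\psi^-(z)=z^j(1+O(z))$ for $j\le2$ at a fixed point to the right of the support. This proves the claim for $s_j$. The argument for $t_{ij}$ is symmetric.

Put $r_+=-t_{12}/t_{11}$ and $r_-=-t_{21}/t_{22}$. We need the classical asymptotics as $k\to\infty$ in $\bar\U$, for $x$ in compact sets \cite{BDT}:
\begin{itemize}
\item $e^{-p_0x}\psi^-(p_0)$ and $s_0$ are $1+O(k^{-1})$;
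\item for $\im k\ge-1$, so are $e^{-p_1x}\psi^+(p_1)$ and $t_{11}$;
\item for $\im k\ge0$, so is $e^{-p_2x}(\psi^+(p_2)+r_+\psi^+(p_1))$;
\item the last two statements also hold with $1\leftrightarrow2$, $r_+\to r_-$ and $\im k\to-\im k$;
\item for $|\im k|\le2$, $t_{12}$ and $t_{21}$ decay faster than any power of $k$.
\end{itemize}
Each $x$-derivative of one of these solutions multiplies its main term and its error by $p_j$. Because $a,b$ have compact support, these facts follow from the integral equations in the proof of Lemma \ref{lem:jost}. For the third one, the $p_1$-component is integrated from $-\infty$ and the other two from $+\infty$.

\begin{lemma}
After a change of $\sigma$ away from $[-R,R]$, $s_0$ has no zero in $\bar\U\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $s_0(k)=0$ with $k\in\U$, then $\psi=\psi^-(k)$ decays at both ends. This contradicts $\{\psi,\bar\psi\}'=2\re(k^3)|\psi|^2$.

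On the two boundary rays $s_0$ has finitely many zeros. Let $k$ be one with $\arg k=\pi/6$; the other ray is symmetric. Here $\{\psi,\bar\psi\}$ is constant and tends to $0$ at $-\infty$. At $+\infty$ it equals $3p_2^2|s_2|^2$. So every zero of $s_0$ on this ray is a zero of $s_2$, and $s_1\ne0$ there.

Replace $\sigma$ by $\sigma+i\vartheta$, where $\vartheta\in C_c^\infty(\R)$ is real and supported to the right of both $[-R,R]$ and the support of $\sigma$. By \eqref{miura}, the first variation of $L$ is $-i\vartheta'''$. The first variation of $s_2(k)$ is therefore
\[
\frac{is_1}{3p_2^2}\int\vartheta'''e^{(p_1-p_2)x}\,dx .
\]
It takes every complex value, because $p_1-p_2$ is not real.

Choose a finite-dimensional space $\mathcal V$ of functions $\vartheta$ on which these variations are onto $\C$ at all the zeros. Near each zero, the pairs $(\vartheta,k)$ in $\mathcal V\times\text{ray}$ with $s_2=0$ form a manifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero. So for almost every small $\vartheta$, $s_0$ has no zero near these points. It has none elsewhere on the rays, because $s_0\to1$ at $0$ and at $\infty$ uniformly in small $\vartheta$.
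\end{proof}

\subsection{An exact representation}
On the ray $\arg k=\pi/6$, evaluating $\{\psi^+(p_1),\overline{\psi^-(p_0)}\}$ at both ends gives $t_{11}=\bar s_0\ne0$. Thus $t_{11}$ has finitely many zeros in the closed upper half of $\U$, and none on this ray. Choose a simple smooth curve $\Gamma_+$ from $0$ to $\infty$ in $\U\cap\{\im k>0\}$ such that no zero of $t_{11}$ lies on or above it. Let it start along a ray interior to this half-sector and end along $\im k=1$. Choose $\Gamma_-$ in the lower half in the same way, using $t_{22}$. Define $\psi_0=\psi^-(p_0)/s_0$ and
\[
(\psi_1,\psi_2)=\begin{cases}
(\psi^+(p_1),\ \psi^+(p_2)+r_+\psi^+(p_1))&\text{above }\Gamma_+,\\
(\psi^+(p_1),\ \psi^+(p_2))&\text{between }\Gamma_-\text{ and }\Gamma_+,\\
(\psi^+(p_1)+r_-\psi^+(p_2),\ \psi^+(p_2))&\text{below }\Gamma_-.
\end{cases}
\]
For $\{j,l,m\}=\{0,1,2\}$ let $\phi_j=W(\psi_l,\psi_m)/(p_m-p_l)$. Evaluating the Wronskian near $+\infty$ shows that
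\begin{equation}\label{dual}
\{\psi_i,\phi_j\}=3p_j^2\delta_{ij}.
\end{equation}
The points $p_j$ and $-\bar p_j$ fill six sectors that cover the plane. We define a function $\psi(z)$ by
\[
\psi(p_j)=\psi_j,\qquad\psi(-\bar p_j)=\overline{\phi_j}.
\]

These definitions agree on the common boundary rays. Indeed, for $\arg k=\pm\pi/6$ we have $\psi_j=O(e^{x\re p_j})$ at both ends. The constant $\{\psi_i,\bar\psi_j\}$ therefore vanishes unless $\re p_i=-\re p_j$, that is, unless $p_i=-\bar p_j$. In that case it equals $3p_i^2$, as one sees at $+\infty$. Comparing with \eqref{dual} gives $\bar\psi_j=\phi_i$.

So $\psi(z)$ jumps only because of $\Gamma_\pm$. Let $X$ consist of the growing pairs with $k\in\Gamma_+$ and the decaying pairs with $k\in\Gamma_-$, and put
\[
d\nu=\pm\frac{r_\pm(k)\,dq}{2\pi i}\qquad\text{on }\Gamma_\pm .
\]
Orient all curves away from $0$, and write $[\,\cdot\,]$ for the left boundary value minus the right one. We claim that $\psi$ jumps only on the four curves traced by $q$ for $(p,q)\in\hat X$, and that
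\begin{equation}\label{jump}
[\psi](q)=2\pi i\,\frac{d\nu}{dq}\,\psi(p).
\end{equation}
On $X$ this is the definition of $\psi_1,\psi_2$. Across $\Gamma_+$, \eqref{dual} shows that the only $\phi_j$ that jumps is $\phi_1$, with $[\phi_1]=-r_+(p_1/p_2)^2\phi_2$. The reflection $z\mapsto-\bar z$ exchanges left and right, and $p_1^2\,dp_1=p_2^2\,dp_2$. This gives \eqref{jump} on the mirror image, with the measure $\bar\nu$. The curve $\Gamma_-$ is treated in the same way.

The function $\chi(z)=e^{-zx}\psi(z)$ is $1+O(z^{-1})$ at infinity. It is bounded near $0$, by \eqref{zero} and because $W(\psi^+(p_l),\psi^+(p_m))=O(k)$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\chi(z)=1-\int_{\hat X}\frac{e^{(p-q)x}\chi(p)}{z-q}\,d\nu(p,q).
\end{equation}

The four $p$-curves and the four $q$-curves meet only at $0$. They leave $0$ along different rays and stay apart at infinity. So $|\tilde p-q|\ge c_0\min(1,|q|)$ for all $(p,q),(\tilde p,\tilde q)\in\hat X$ and some $c_0>0$. The density of $\nu$ is $O(k)$ at $0$ by \eqref{zero}, and it decays rapidly at infinity. Also, $\re(p-q)$ is bounded. Hence \eqref{cauchy}, restricted to the $p$-curves, is a Fredholm equation with a bounded kernel and the finite measure $d\nu/\min(1,|q|)$. Its determinant is $\tau:=\tau[\nu](x,0)$. We define $\partial_t\tau$ by differentiating \eqref{model} term by term at $t=0$. Both series converge with all $x$-derivatives.

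\begin{proposition}\label{prop:exact}
$\tau$ has no real zero, $6\,\partial_x^2\log\tau=2a$, and $6\,\partial_x\partial_t\log\tau=-4\sqrt3\,b$.
\end{proposition}

\begin{proof}
Let $\chi^0$ be a bounded solution of the homogeneous equation at some $x$. Extend it by the integral in \eqref{cauchy}. The density is Lipschitz, vanishes at $0$ and decays rapidly together with its derivative. So $\chi^0$ is bounded near $0$ and tends to $0$ at infinity. Moreover, $e^{zx}\chi^0(z)$ satisfies \eqref{jump}.

Put $\phi(z)=\overline{\psi(-\bar z)}$. By \eqref{dual}, as $z$ runs over the cube roots of $\lambda$, the rows $\bphi(z)/(3z^2)$ form the inverse of the matrix with columns $\bpsi(z)$. Therefore
\[
\sum_{z^3=\lambda}\frac{e^{zx}\chi^0(z)}{3z^2}\,\bphi(z)
\]
is a function of $\lambda$ without jumps. It is $O(|\lambda|^{-2/3})$ at $0$ and tends to $0$ at infinity, so it vanishes. Hence $\chi^0=0$ and $\tau\ne0$.

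By \eqref{cauchy}, $\chi=1+\chi_1/z+\chi_2/z^2+\cdots$ as $z\to+\infty$, where
\[
\chi_j=-\int q^{j-1}e^{-qx}\psi(p)\,d\nu .
\]
Inserting this expansion in $L\psi=z^3\psi$ gives
\[
a=-3\chi_1',\qquad ib=\tfrac32(\chi_1^2-\chi_1'-2\chi_2)' .
\]
Now let $\mathbf H$ be the operator on $(\hat X,\nu)$ with kernel $e^{\theta(\tilde p)-\theta(q)}/(\tilde p-q)$. Equation \eqref{cauchy} says that $(I+\mathbf H)^{-1}e^{px}=\psi(p)$. Differentiating in $x$ gives $(I+\mathbf H)^{-1}(pe^{px})=\psi_x(p)-\chi_1\psi(p)$. The $x$- and $t$-derivatives of the kernel at $t=0$ are $e^{(\tilde p-q)x}$ and $i\sqrt3(\tilde p+q)e^{(\tilde p-q)x}$. Hence
\begin{align*}
\partial_x\log\tau&=\int e^{-qx}\psi(p)\,d\nu=-\chi_1,\\
\partial_t\log\tau&=i\sqrt3\int e^{-qx}\big(\psi_x(p)+(q-\chi_1)\psi(p)\big)\,d\nu=i\sqrt3\,(\chi_1^2-\chi_1'-2\chi_2).
\end{align*}
The proposition follows.
\end{proof}

\subsection{Removing the decaying pairs}\label{sec:swap}
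By Proposition \ref{prop:exact}, $\tau[\nu]$ represents $(f,g)$ exactly on $[-R,R]$. Restrict $\nu$ to compact subarcs of $\Gamma_\pm$ that avoid $0$, and then replace it by a Riemann sum. If the arcs are long and the sum is fine, $\tau$ and $\partial_t\tau$ change arbitrarily little in $C^{R+2}([-R,R])$. So it suffices to approximate the determinant of a finitely supported measure, with distinct parameters $k_j\in\U$ and nonzero masses $\nu_j$, that has no zero in $[-R,R]$.

For such a measure, Cauchy's determinant formula turns \eqref{model} into Hirota's sum
\[
\tau=\sum_{n\in\{0,1\}^{\hat X}}\ \prod_je_j^{n_j}\prod_{j<l}A_{jl}^{n_jn_l},
\]
where
\[
e_j=\frac{\nu_je^{\theta(p_j)-\theta(q_j)}}{p_j-q_j},\qquad
A_{jl}=\frac{(p_j-p_l)(q_j-q_l)}{(p_j-q_l)(q_j-p_l)} .
\]
Here $(p_j,q_j)$ enumerates $\hat X$. All the $p_j$ and $q_j$ are distinct, so each $A_{jl}$ is finite and nonzero.

Let $S$ consist of the decaying pairs and their mirror images, and substitute $n_j\to1-n_j$ for $j\in S$. Up to constant factors, this replaces $e_j$ by $1/e_j$ for $j\in S$. It also inverts $A_{jl}$ when exactly one of $j,l$ lies in $S$. Exchanging $p_j$ and $q_j$ for $j\in S$ has exactly the same effect. Therefore
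\[
\tau=C\prod_{j\in S}e_j\cdot\tau[\nu'],\qquad C\neq0,
\]
where $\nu'$ is supported on the growing pairs with the same parameters $k_j$. Passing to mirror images conjugates $e_j$ and $A_{jl}$, so the new masses on mirror pairs are again conjugate. The prefactor is the exponential of an affine function of $(x,t)$. It does not affect the second derivatives of $\log\tau$.

It remains to move $\nu'$ to the interval $(1,2)$. Let $\mathcal D$ be a bounded domain with $\bar{\mathcal D}\subset\U$ that contains $[1,2]$ and all $k_j$. Let $A^2$ be the Hilbert space of square integrable holomorphic functions on $\mathcal D$. By the identity theorem, the functionals $F\mapsto\int cF\,dk$ with $c\in C_c^\infty((1,2))$ are dense in the dual of $A^2$. Choose $c$ such that this functional is close to $\nu'$.

For growing pairs with parameters in $\bar{\mathcal D}$, and for their mirror images, the denominators in \eqref{model} do not vanish. The $n$-th integrand is holomorphic in the parameters of the growing pairs and antiholomorphic in those of the mirror pairs. Its norm in $L^2(\mathcal D^n)$ is at most $C^nn^{n/2}$, and the same holds for each of its derivatives in $(x,t)$ on compact sets. Thus \eqref{model} depends continuously on the measure in the dual norm of $A^2$. So $\tau_c$ is as close as we wish to $\tau[\nu']$, with any finite number of derivatives. This proves Theorem \ref{thm:approx}. \qed

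\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

Let $n>1/T$ be an integer, let $x_0\in\mathbb Q$, and let $f,g,\Phi$ be polynomials with rational coefficients. Put $I_n=(T-\frac1n,T)$. We consider three subsets of $\X_T$.
\begin{itemize}
\item $\mathcal O_1$: for some $t\in I_n$ and $\epsilon\in(0,\frac1n)$, the pair $(\epsilon^2u,\epsilon^3v)(x_0+\epsilon\,\cdot\,,t)$ is at distance less than $\frac1n$ from $(f,g)$ in $C^n([-n,n])$.
\item $\mathcal O_2$: for some $t\in I_n$ and some $U$ with $U''=u(\cdot,t)$, we have $|U-\Phi|<\frac1n$ on $[-n,n]$.
\item $\mathcal O_3$: for each $x\in[-n,n]$ there is $t\in I_n$ with $|u(x,t)|>n\Lambda(t)$.
\end{itemize}
These sets are open; for $\mathcal O_3$ this uses the compactness of $[-n,n]$. There are countably many of them, and a solution that lies in all of them satisfies (i)--(iii) by a diagonal argument. By Baire's theorem, it suffices to show that each is dense.

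Let $(u,v)\in\X_T$. Any neighborhood of it contains a neighborhood defined by a seminorm of $C([0,t_1];\mathcal S^2)$, for some $t_1<T$. Fix $t_0\in I_n$ with $t_0>t_1$. By Proposition \ref{prop:dress}, for any admissible $\gamma$ and large $N$, $(\tilde u,\tilde v)$ lies in this neighborhood.

\emph{Density of $\mathcal O_1$.} Take $c$ from Theorem \ref{thm:approx} with $R=n$ and $\varepsilon=\frac1{2n}$, and take $\gamma$ from Lemma \ref{lem:wide}. As $N\to\infty$,
\[
(N^{-2}\tilde u,N^{-3}\tilde v)(x_0+y/N,t_0)\to6\,(\partial_y^2,\partial_y\partial_s)\log\tau_c(y,0)
\]
in $C^n([-n,n])$. Hence $(\tilde u,\tilde v)\in\mathcal O_1$ for large $N$, with $\epsilon=1/N$.

\emph{Density of $\mathcal O_2$.} Let $U_0''=u(\cdot,t_0)$ with $U_0$ real. Choose $A_0$ with $\hat A_0\in C_c^\infty(\R)$ that is uniformly close to $e^{(\Phi-U_0)/12}$ on $[-n,n]$. Apply Lemma \ref{lem:narrow} with $A=BA_0$, where $B$ is a large constant. On $[-n,n]$,
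\[
6\log\tau(x,t_0)=12\log(2B|A_0(x)|)+O(B^{-1})+o(1)\qquad\text{as }N\to\infty .
\]
So $U=U_0+6\log\tau(\cdot,t_0)-12\log(2B)$ is as close to $\Phi$ as we wish, and $U''=\tilde u(\cdot,t_0)$.

\emph{Density of $\mathcal O_3$.} Apply Lemma \ref{lem:narrow} with $|A|\ge1$ on $[-n,n]$, and write $h=me^{i\vartheta}$ with $m=e^s|A(x)|$. Then
\[
\frac{\tilde u(x,t_0+s/(4N^2))}{24N^2}=-\frac{2m\big((1+4m^2)\sin\vartheta+2m\big)}{(1+2m\sin\vartheta+4m^2)^2}+o(1).
\]
The function $2m/(1+4m^2)$ is strictly decreasing for $m\ge1$. So the main term cannot vanish for both $s=0$ and $s=1$. By compactness there is $c_1>0$ such that, for large $N$ and each $x\in[-n,n]$, $|\tilde u|\ge c_1N^2$ at one of these two times. Since $\Lambda$ is bounded near $t_0$, $(\tilde u,\tilde v)\in\mathcal O_3$ for large $N$. \qed

\section{Proof of Theorem \ref{thm:sets}}\label{sec:sets}

Let $(u^0,v^0)\in\X_{T'}$. Consider the triples consisting of a point from a countable dense subset of $K$ and two polynomials with rational coefficients. Let $(x_j,f_j,g_j)_{j\ge1}$ list each such triple infinitely often. We construct $(u^j,v^j)\in\X_{T'}$ and times $t_j<T$ by induction.

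Take $c$ from Theorem \ref{thm:approx} for $(f_j,g_j)$, with $R=j$ and $\varepsilon=1/j$. Dress $(u^{j-1},v^{j-1})$ as in Lemma \ref{lem:wide}, with $x_0=x_j$, $t_0=T$, and $e^{3k^2}c(k)$ in place of $c(k)$. Note that $\tau_{e^{3k^2}c}(y,s-1)=\tau_c(y,s)$. Call the result $(u^j,v^j)$, and put $t_j=T-N^{-2}$. By Proposition \ref{prop:dress} and Lemma \ref{lem:wide}, we can take $N\ge j$ so large that the following hold.
\begin{enumerate}[(a)]
\item The difference $d_j=(u^j,v^j)-(u^{j-1},v^{j-1})$ satisfies $(1+|x|)^j|\partial_x^ld_j|\le2^{-j}$ for $l\le j$ and $0\le t\le\max(T-\frac1j,t_1,\dots,t_{j-1})$.
\item $d_j$ has $C^j$ norm at most $2^{-j}$ on $\{|x|\le j,\ \operatorname{dist}(x,K)\ge\frac1j\}\times[0,T]$.
\item With $\epsilon_j=1/N=\sqrt{T-t_j}$, the pair $(\epsilon_j^2u^j,\epsilon_j^3v^j)(x_j+\epsilon_j\,\cdot\,,t_j)$ is within $2/j$ of $(f_j,g_j)$ in $C^j([-j,j])$.
\end{enumerate}
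We may also require that the distance from $(u^j,v^j)$ to $(u^{j-1},v^{j-1})$ in $\X_T$ be smaller than any prescribed positive number. Indeed, Proposition \ref{prop:dress} applies on every interval $[0,t]$ with $t<T$.

By (a), the sequence converges to some $(u,v)\in\X_T$, which can be made arbitrarily close to $(u^0,v^0)$. By (b), $(u,v)$ extends smoothly to $(\R\setminus K)\times[0,T]$. By (a) again, the steps after the $j$-th change the rescaled pair in (c) by $O(2^{-j})$. A diagonal argument now gives \eqref{profile} for every $x_0\in K$ and every $(f,g)$, with $\epsilon_n=\sqrt{T-t_n}$. Taking $f=1$ shows that every point of $K$ belongs to the blow-up set. \qed

\begin{thebibliography}{99}
\small
\bibitem{BDT} R. Beals, P. Deift and C. Tomei, \emph{Direct and inverse scattering on the line}, Math. Surveys Monogr. 28, Amer. Math. Soc., 1988.
\bibitem{Bi} G. D. Birkhoff, D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres, \emph{C. R. Acad. Sci. Paris} \textbf{189} (1929), 473--475.
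\bibitem{B} J. Boussinesq, Th\'eorie des ondes et des remous qui se propagent le long d'un canal rectangulaire horizontal, \emph{J. Math. Pures Appl.} \textbf{17} (1872), 55--108.
\bibitem{CDW} T. Cazenave, F. Dickstein and F. B. Weissler, Universal solutions of a nonlinear heat equation on $\R^N$, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{2} (2003), 77--117.
\bibitem{CMZ} T. Cazenave, Y. Martel and L. Zhao, Solutions blowing up on any given compact set for the energy subcritical wave equation, \emph{J. Differential Equations} \textbf{268} (2020), 680--706.
\bibitem{C} C. Charlier, Blow-up solutions of the ``bad'' Boussinesq equation, arXiv:2405.12210.
\bibitem{CL} C. Charlier and J. Lenells, On Boussinesq's equation for water waves, arXiv:2204.02365.
\bibitem{CL2} C. Charlier and J. Lenells, Direct and inverse scattering for the Boussinesq equation with solitons, arXiv:2302.14593.
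\bibitem{DTT} P. Deift, C. Tomei and E. Trubowitz, Inverse scattering and the Boussinesq equation, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 567--628.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.
\bibitem{FG} A. P. Fordy and J. Gibbons, Factorization of operators II, \emph{J. Math. Phys.} \textbf{22} (1981), 1170--1175.
\bibitem{H} R. Hirota, Exact $N$-soliton solutions of the wave equation of long waves in shallow-water and in nonlinear lattices, \emph{J. Math. Phys.} \textbf{14} (1973), 810--814.
\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} \textbf{4} (1990), 1003--1037.
\bibitem{KL} V. K. Kalantarov and O. A. Ladyzhenskaya, Formation of collapses in quasilinear equations of parabolic and hyperbolic types, \emph{Zap. Nauchn. Sem. LOMI} \textbf{69} (1977), 77--102.
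\bibitem{LS} H. A. Levine and B. D. Sleeman, A note on the nonexistence of global solutions of initial-boundary value problems for the Boussinesq equation, \emph{J. Math. Anal. Appl.} \textbf{107} (1985), 206--210.
\bibitem{Ma} V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in \emph{What is integrability?}, Springer, 1991, 273--318.
\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux transformations and solitons}, Springer, 1991.
\bibitem{Me} F. Merle, Solution of a nonlinear heat equation with arbitrarily given blow-up points, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992), 263--300.
\bibitem{PS} Ch. P\"oppe and D. H. Sattinger, Fredholm determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy, \emph{Publ. Res. Inst. Math. Sci.} \textbf{24} (1988), 505--538.
\bibitem{Ry} A. Rybkin, Continuous binary Darboux transformation as an abstract framework for KdV soliton gases, arXiv:2512.12495.
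\bibitem{VZ} J. L. V\'azquez and E. Zuazua, Complexity of large time behaviour of evolution equations with bounded data, \emph{Chinese Ann. Math. Ser. B} \textbf{23} (2002), 293--310.
\bibitem{Z} V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillations, \emph{Soviet Phys. JETP} \textbf{38} (1974), 108--110.
\end{thebibliography}

\end{document}
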